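\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dynamic Membership for Regular Tree Languages:\\ Structural Updates and an Infinite Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic membership is the task of maintaining whether a tree with $n$ nodes belongs to a fixed regular language while the tree is edited. Amarilli, Barloy, Jachiet and Paperman showed that relabelings can always be handled in time $O(\log n/\log\log n)$, which is optimal. They asked about updates that change the shape of the tree. They also asked whether, as over words, every language either is in $O(\log\log n)$ or requires $\Omega(\log n/\log\log n)$.

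We first extend their upper bound to leaf insertions and node deletions. Our main result is that the dichotomy fails, and that no finite classification can replace it: for every $d\ge4$, there is a regular tree language whose complexity under relabelings is $(\log n)^{1-1/d}$, up to factors polynomial in $\log\log n$. All bounds are deterministic, worst-case and unconditional.
\end{abstract}

\section{Introduction}

Fix a regular language $L$ of trees or forests. In the \emph{dynamic membership problem} for $L$, we preprocess a forest with $n$ nodes in linear time, and must then report after each update whether it belongs to $L$. We work in the unit-cost RAM with logarithmic word size and measure the worst-case time per update.

Over words, with substitution updates, the problem is well understood. Amarilli, Jachiet and Paperman~\cite{AJP} proved that every regular word language is in $O(\log\log n)$ or in $\Theta(\log n/\log\log n)$. They also characterized the constant-time languages, assuming a conjecture on the prefix-$U_1$ problem.

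Over forests, Amarilli, Barloy, Jachiet and Paperman~\cite{ABJP} gave an $O(\log n/\log\log n)$ algorithm for every regular language under relabelings. It matches the lower bounds for prefix sums~\cite{FS} and marked ancestors~\cite{AHR}. Under the same conjecture, they characterized the constant-time languages that have a neutral letter. They left open whether the dichotomy for words extends to forests, and what happens when updates change the shape of the forest. For the latter question, Balmin et al.~\cite{BPV} obtained $O(\log^2n)$. The best bound that we know of is $O(\log n)$, for leaf insertions and deletions, by Kleest-Mei\ss ner, Marasus and Niewerth~\cite{KMN}.

Our first contribution strengthens the general upper bound of~\cite{ABJP}: time $O(\log n/\log\log n)$ suffices even if we can also insert leaves and delete arbitrary nodes (Theorem~\ref{thm:struct}). Like~\cite{ABJP}, we cluster the forest recursively and tabulate small clusters. We use clusters in the style of Frederickson~\cite{Fre}, and split them as in the packed B-trees used for dynamic sequences and trees~\cite{NS}.

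Our second and main contribution refutes the dichotomy. We define regular tree languages $L_d$ over three letters, the \emph{toll languages}. For every $d\ge4$, we show that the complexity of $L_d$ under relabelings is
\[
\Omega\!\left(\frac{(\log n)^{1-1/d}}{(\log\log n)^2}\right)
\qquad\text{and}\qquad
O\!\left((\log n)^{1-1/d}\log\log n\right)
\]
(Theorem~\ref{thm:main}). Thus regular tree languages have infinitely many different complexities, with exponents tending to that of the general bound.

The idea is as follows. Computing a parity along a root-to-leaf path takes about $\log n$ memory lookups, one for each time scale. A toll language only allows this query if the path has been paid for, by changing parities in the subtrees that hang off it. One relabeling lies in many nested subtrees, so it can pay toward many queries at once. With $d$ nested tiers of payments, a query costs about $(\log n)^{1/d}$ relabelings, and its lookups have to be spread over them.

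The lower bound uses the chronogram method~\cite{FS} and cell sampling~\cite{PTW,Lar}, and charges each probe to its age as in~\cite{PD}. The upper bound uses buffer trees~\cite{Arge} whose buffers are packed in machine words, an idea of Chan and P\u{a}tra\c{s}cu~\cite{CP}.

The toll languages are not aperiodic and have no neutral letter. We do not settle the dichotomy under either of these restrictions.

\paragraph{Paper structure.}
Section~\ref{sec:prelim} gives preliminaries, and Section~\ref{sec:struct} treats insertions and deletions. We define toll languages in Section~\ref{sec:toll}, and prove the lower and upper bounds in Sections~\ref{sec:lower} and~\ref{sec:upper}. We conclude in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Forests and languages.}
Forests are ordered, unranked, and labeled by a finite alphabet. Every regular forest language is recognized by a finite forest algebra~\cite{BW}. This gives a finite monoid $(H,+,\epsilon)$ and a map $f_a\colon H\to H$ for each letter $a$. A forest evaluates to the sum of the values of its trees, and a tree with root label $a$ evaluates to $f_a$ applied to the value of its forest of children. Membership depends only on this value.

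\paragraph{Model.}
Languages are fixed, $n$ is large, and logarithms are in base $2$. A node counts as its own ancestor unless we say \emph{proper}. We use tabulation freely: a polynomial-time operation on $\frac12\log n$ bits takes time $O(1)$ after $o(n)$ preprocessing. Our lower bound holds in the cell-probe model, where cells and addresses have $w=O(\log n)$ bits, preprocessing is free, and only memory accesses are counted.

\paragraph{Terms and pieces.}
Fix a finite set $Q$ of \emph{states}. A \emph{term} is an ordered tree in which each node has some arity $a\le2$ and carries a map $Q^a\to Q$. It is evaluated bottom-up.

A \emph{hole} of a connected set of nodes is an edge that leaves the set downward. A \emph{piece} is a connected set with at most one hole, or a single binary node. Its \emph{top} is its highest node. If it has a hole, its \emph{spine} is the path from its top to the upper end of the hole. Its \emph{summary} maps the states at its holes to the state at its top; there are finitely many summaries.

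Given a partition of a term into pieces, we can \emph{contract} each piece to a node carrying its summary. The result is a term with the same value, and its pieces unfold to pieces of the original term.

\begin{lemma}\label{lem:split}
A piece with $m\ge2$ nodes can be partitioned into at most five pieces, each with at most $(2m+1)/3$ nodes.
\end{lemma}
\begin{proof}
As degrees are at most $3$, some edge cuts the piece into two parts of at most $(2m+1)/3$ nodes. The lower part is a piece. If the upper part has two holes, let $y$ be the node where the paths to them separate. Split this part into $\{y\}$ and at most three components, each with one hole.
\end{proof}

\section{Insertions and Deletions in $O(\log n/\log\log n)$}\label{sec:struct}

A \emph{structural update} relabels a node, inserts a leaf at any position, inserts a new parent above one node, or deletes a node, whose children then take its place. In this section we show:

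\begin{theorem}\label{thm:struct}
For every fixed regular forest language, dynamic membership under structural updates is in $O(\log n/\log\log n)$, where $n$ is the current size of the forest.
\end{theorem}

This is optimal, as the lower bounds of~\cite{FS,AHR} already apply to relabelings. We first reduce all updates to one operation on terms. We then describe a hierarchy of terms, and implement each of its levels in constant time.

\paragraph{From forests to terms.}
An \emph{expansion} replaces a node of arity at most $1$ by a piece with at most five nodes and the same number of holes. It is \emph{proper} if it adds nodes.

Represent the forest by a term over $Q=H$. A node labeled $a$ becomes a unary node $f_a$ above the subterm for its children. Siblings are combined by $+$ nodes, and the empty forest is a leaf $\epsilon$. A dummy identity node at the root acts as the parent of the roots.

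Every structural update is now one expansion. A relabeling changes a map, and a deletion changes it to the identity. Writing $\square$ for the hole, the insertion of a $b$-node as next sibling, first child, or parent replaces $f_a(\square)$ by
\[
f_a(\square)+f_b(\epsilon),\qquad f_a(f_b(\epsilon)+\square),\qquad\text{or}\qquad f_b(f_a(\square)).
\]

\paragraph{The hierarchy.}
Fix $k\ge36$. We maintain terms $T_0,T_1,\dots$, where $T_{i+1}$ is the contraction of a partition of $T_i$ into pieces of at most $k$ nodes. Initially each term is a single leaf. When a node of $T_i$ is expanded, the new nodes join its piece. If the piece still has at most $k$ nodes, we change its summary in $T_{i+1}$. Otherwise we split it by Lemma~\ref{lem:split}. In both cases $T_{i+1}$ undergoes one expansion.

\begin{claim}\label{clm:count}
A piece receives more than $k/16$ proper expansions before it is split. Hence, if $T_0$ undergoes $N$ proper expansions, then $T_i$ undergoes at most $N(16/k)^i$.
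\end{claim}
\begin{proof}
A new piece has at most $(2(k+4)+1)/3\le3k/4$ nodes, and an expansion adds at most four. Proper expansions of $T_{i+1}$ come only from splits in $T_i$.
\end{proof}

Any term with $n$ nodes can be grown from a leaf by at most $n$ expansions. While doing so, we can stop each expansion at the first level without a split, and compute the summaries at the end. By Claim~\ref{clm:count}, this visits $O(n)$ levels in total. Taking $k=36$ gives a decomposition that we use in Section~\ref{sec:upper}.

\begin{corollary}\label{cor:hier}
Given a term with $n$ nodes, we can compute in time $O(n)$ partitions into pieces, called \emph{levels} $0,1,\dots,O(\log n)$, with the following properties. Level $0$ consists of the single nodes, and the last level has one piece. Level $i$ has at most $1+4n2^{-i}$ pieces, each a union of at most $36$ pieces of level $i-1$ when $i\ge1$.
\end{corollary}

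\begin{claim}\label{clm:const}
For $k=\lfloor\sqrt{\log n}\rfloor$, an expansion takes time $O(1)$ at each level.
\end{claim}
\begin{proof}
The nodes of a piece have distinct \emph{numbers} in $\{1,\dots,k+4\}$. The \emph{code} of the piece describes its shape, maps and numbers in $O(k\log k)=o(\log n)$ bits. Tables give its summary, its code after an expansion, and the result of splitting it; nodes keep their numbers in a split. Each piece has a \emph{record} with its code, an array of its nodes indexed by number, and a pointer to its node at the next level. Each node stores its number and a pointer to a record.

The only difficulty is that a split invalidates about $k$ of these pointers. We create the new records at once, and keep the old record as a forwarder. It stores pointers to the new records and frozen copies of their initial codes. A node that points to it can thus find its true record in time $O(1)$.

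Whenever one of the new pieces receives a proper expansion, we scan the next $32$ entries of the old array. We redirect these nodes and enter them in their new arrays. By Claim~\ref{clm:count}, the scan ends before any of the new pieces is split, so forwarders never form chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Build the hierarchy with $k=\lfloor\sqrt{\log n}\rfloor$ in time $O(n)$. By Claim~\ref{clm:count}, some level $O(\log n/\log k)$ remains a single node during the next $n$ updates, and it carries the value of the forest. Claim~\ref{clm:const} then gives the update time.

For longer sequences we use global rebuilding~\cite{Ove}. Keep a plain copy of the forest as a linked list of parentheses, on which updates take time $O(1)$. Work in phases of $n/4$ updates, where $n$ is the size at the start of the phase. In the first half, freeze the copy, queue the updates, and build a new structure and its tables from the copy, using $O(1)$ steps per update. In the second half, replay the queue at double speed on the copy and on the new structure, which then takes over.
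\end{proof}

\section{Toll Languages}\label{sec:toll}

From now on, all updates are relabelings. Fix $d\ge2$.

\begin{definition}
A \emph{toll tree} is a full binary tree whose internal nodes have a \emph{tier} in $\{0,\dots,d\}$; leaves have tier $d+1$. Nodes of tier $0$ are \emph{free}, and nodes of tiers $1,\dots,d$ are \emph{tolls}. We require that the right child of a toll has a strictly higher tier than the toll. The subtree of this right child is the \emph{meter} of the toll. For $1\le c\le d$, a \emph{$c$-region} is a maximal connected set of nodes of tier at most $c$.
\end{definition}

Since the root of a meter has a higher tier than its toll, we have:

\begin{fact}\label{fact:meters}
The meters of the tier-$c$ tolls of a $c$-region are disjoint from each other and from the region.
\end{fact}

\begin{definition}
Label a toll tree by $\{0,1,\#\}$. A toll is \emph{open} if its meter has an odd number of leaves labeled $1$. A root-to-leaf path is \emph{valid} if:
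\begin{itemize}
\item every toll at which it turns left is open; and
\item for every $c$, every open tier-$c$ toll of a $c$-region that meets the path lies on the path.
\end{itemize}
The language $L_d$ consists of the toll trees with exactly one leaf labeled $\#$, such that the path to this leaf is valid and contains an even number of tolls labeled $1$.
\end{definition}

Validity imposes nothing on the tolls at which the path turns right. Tiers are part of the shape, so updates cannot change them. Formally, an internal node of tier $c$ has $c$ extra leaf children after its two real ones, and their labels are ignored.

\paragraph{An automaton.}
We can evaluate a toll tree as a term over the following states. A subtree with no $\#$-leaf has a \emph{plain} state $(\pi,o_1,\dots,o_d)$. Here $\pi$ is the parity of its number of $1$-leaves. The bit $o_c$ says whether it has an open tier-$c$ toll in the $c$-region of its root; this bit is $0$ if the root has tier greater than $c$. Plain states are easily computed bottom-up.

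Other subtrees have a \emph{query} state $0$ or $1$, or the absorbing state $\bot$. A $\#$-leaf has query state $0$, and two query states combine to $\bot$. Suppose that one child of $y$ has a query state and the other has a plain state $(\pi,o_1,\dots,o_d)$. Then $y$ has state $\bot$ in two cases:
\begin{itemize}
\item $o_c=1$ for some $c$ at least the tier of $y$;
\item $y$ is a toll, the plain child is its right child, and $\pi=0$.
\end{itemize}
Otherwise $y$ inherits the query state, flipped if $y$ is a toll labeled $1$. The tree is in $L_d$ exactly when its root has query state $0$. Hence $L_d$ is regular, and we can state our main result.

\begin{theorem}\label{thm:main}
For every $d\ge4$, dynamic membership to $L_d$ is in $O((\log n)^{1-1/d}\log\log n)$. For every $d\ge2$, it requires $\Omega((\log n)^{1-1/d}/(\log\log n)^2)$ probes per update on trees with at most $n$ nodes.
\end{theorem}

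\section{Lower Bound on Toll Languages}\label{sec:lower}

In this section we prove the second half of Theorem~\ref{thm:main}. Let $\beta$ be the least power of two that is at least $(\log n)^5$, and let $s$ be an even integer fixed below. We first construct a tree and a random sequence of valid queries, each costing $O(s)$ updates. We then identify about $s^d$ time scales, and show that each scale costs $\Omega(1/\log\beta)$ probes per query.

\paragraph{Plans.}
To \emph{put a toll on an edge} means to subdivide it by a toll, whose left child is the old lower end and whose right child is a new leaf.

\begin{definition}
For $0\le c<d$, a \emph{$c$-plan} has two parts. The first is a full binary tree with internal nodes of tier at most $c$ and with some \emph{marked} edges. Putting a tier-$(c+1)$ toll on each marked edge must give a toll tree. Every root-to-leaf path must have the same even number $h$ of marked edges.

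The second part is a random doubly infinite \emph{schedule} of \emph{flips} and \emph{asks} of leaves, with the asks numbered by $\mathbb Z$. It specifies which tolls are open at each time, and a flip toggles the tolls whose meters contain its leaf. For some integer $K$, we require:
\begin{enumerate}
\item[(P1)] At each ask, the path to its leaf is valid for the tiers up to $c$, with regions cut at marked edges.
\item[(P2)] There are exactly $K$ flips between consecutive asks. For each leaf, there are exactly $K$ flips of that leaf between consecutive asks of it.
\item[(P3)] If there are $M$ leaves, then each leaf is asked once in each \emph{round} $r$, which consists of the asks $rM,\dots,(r+1)M-1$.
\end{enumerate}
\end{definition}

The \emph{base plan} is the following $0$-plan. Its tree is complete, of height $s\log\beta$, with $B=\beta^s$ leaves. For $1\le j\le s$, we mark the $\beta^j$ edges entering depth $j\log\beta$, which we call \emph{layer $j$}. Each round asks the leaves in an independent, uniformly random order. Each ask is preceded by $K=16ds$ flips of its leaf.

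We turn a $(c-1)$-plan into a $c$-plan in two steps.

\paragraph{First step: installing tolls.}
Put a tier-$c$ toll on each marked edge, and remove the marks. Give each old leaf $\lambda$ a list of $K'=K+2h$ \emph{slots}: $K$ \emph{inner} slots, and two \emph{outer} slots for each of the $h$ new tolls above $\lambda$. Replace $\lambda$ by a tree of free nodes whose leaves are its inner slots. Replace the meter of each new toll by a tree of free nodes whose leaves are all the outer slots for that toll. Mark the edge above each of these trees and the edge above each slot. Every root-to-leaf path now has two marked edges.

The $K$ flips of $\lambda$ between two asks of $\lambda$ go to its inner slots, in a fixed order. The ask of $\lambda$ in round $r$ is replaced by a \emph{burst}: $h$ flips, an ask of slot number $r\bmod K'$ of $\lambda$, and $h$ more flips. These $2h$ flips use each outer slot of $\lambda$ once.

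To place them, let $y_1,\dots,y_h$ be the new tolls above $\lambda$, from the top. Let $i=h$ if the asked slot is inner. If it is an outer slot for $y_m$, let $i$ be the even one of $m-1$ and $m$; we then say that the ask is \emph{diverted}. Before the ask, flip one slot for each of $y_1,\dots,y_i$, and both slots for each of the next $(h-i)/2$ tolls. The new tolls are closed between bursts.

\begin{claim}
The result is a $c$-plan, with $K'$ in place of $K$.
\end{claim}
\begin{proof}
At an ask, the open tier-$c$ tolls are $y_1,\dots,y_i$. They all lie on the path and include those where it turns left. A burst toggles a lower-tier toll only if the path to $\lambda$ turns right there, and it does so an even number of times. The lower regions met by the new path either contain no toll, or are met by the path to $\lambda$ in the same nodes. So (P1) is inherited.

There are $h+K+h$ flips between consecutive asks. A slot of $\lambda$ is asked once every $K'$ old rounds, which gives (P3). It is flipped once for each ask of $\lambda$, and the bursts in which it is asked are identical. So it is flipped $K'$ times between two of its asks, which gives (P2).
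\end{proof}

\paragraph{Second step: stacking.}
Take independent copies of this plan in $s$ \emph{floors}, numbered from $0$. Floor $0$ has one copy, and each leaf on floor $i<s-1$ is replaced by a copy on floor $i+1$. When a leaf is asked in round $r$, the ask is continued by ask number $r$ of the copy below it. By (P2), the flips of the leaf between two such asks match the flips of that copy, in order, and we continue them likewise.

Marked edges separate the copies, so (P1) holds. Properties (P2) and (P3) follow by induction on the floors. We obtain a $c$-plan with $h=2s$.

\paragraph{Copies of the base plan.}
Apply both steps for $c=1,\dots,d-1$ to obtain the \emph{final plan}. Throughout, $16ds\le K\le20ds$. Let $M_c$ be the number of slots created by the $c$-th installation. Then $M_1=K'B$ and $M_c=K'M_{c-1}^s$, for the respective values of $K'$. So the final plan has $2^{\Theta(s^d\log\beta)}$ nodes.

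Each base copy in the final plan has a \emph{position} $(i_1,\dots,i_{d-1})$, where $i_c$ is its floor in the $c$-th stacking. There are $G=\prod_cM_c^{i_c}$ copies at this position, and no path meets two of them. By induction, $M_c\ge M_1\prod_{c'<c}M_{c'}^{s-1}$. Hence the values of $G$ for distinct positions differ by a factor of at least $\beta^s$.

Each ask of a base copy is \emph{carried} by one ask of the final plan: installing replaces asks one for one, and stacking continues them. Call it \emph{complete} if no installation diverts it. In that case the final path traverses the base copy to the leaf that this copy asked.

\begin{claim}\label{clm:base}
Fix a position with $G$ copies.
\begin{enumerate}
\item[(a)] The asks number $r$ of these copies are carried by the final asks $rG,\dots,(r+1)G-1$.
\item[(b)] Whether they are complete depends only on $r$, and they are for a set of $r$ of density at least $3/4$.
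\item[(c)] Up to the final ask $(r-1)G-1$, the schedule does not depend on the leaves that these copies choose for their asks $r,r+1,\dots$.
\end{enumerate}
\end{claim}
\begin{proof}
In a stack of plans with $M$ leaves, (P3) shows that the asks number $a$ of the copies on floor $i$ are carried by the asks $aM^i,\dots,(a+1)M^i-1$. This gives (a) by induction.

For (b), consider the $(c-1)$-plan that contains a given base copy. It carries ask $r$ by one of its asks $rG',\dots,(r+1)G'-1$, where $G'=\prod_{c'<c}M_{c'}^{i_{c'}}$. As $G'$ divides the length of its rounds, the round is determined by $r$. The $c$-th installation diverts a periodic set of rounds of density $2h/K'\le1/(4d)$. A union bound over $c$ concludes.

For (c), consider one base copy. Its events up to ask $r-1$ do not depend on its later choices. Both steps preserve this property, because they determine the events up to an ask from the events of the constituent plans up to that time. Now use (a), changing the choices of one copy at a time.
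\end{proof}

\paragraph{The update sequence.}
Put tier-$d$ tolls on the marked edges of the final plan. Choose $s$ maximal such that the resulting tree has at most $n$ nodes. Then $s=\Theta((\log n/\log\log n)^{1/d})$.

We start the schedule at ask $0$. The prescribed open tolls can be realized by a labeling: go bottom-up and use the leftmost leaf of each meter, which lies in no smaller meter. Tier-$d$ tolls start closed.

A flip exchanges the labels $0$ and $1$. To ask a leaf, we flip the meters of the $h$ tier-$d$ tolls above it, label it $\#$, read the answer, and undo these changes. Lower tolls are affected only where the path turns right. So the path is valid, and the answer gives the parity of the labels of its tolls.

A \emph{scale} is a position other than $(0,\dots,0)$ together with a layer $j$. Its \emph{entries} are the $N=G\beta^j$ tier-$1$ tolls put on layer $j$ of the base copies at this position. There are $S=s(s^{d-1}-1)$ scales. The values of $N$ for distinct scales differ by a factor of at least $\beta$.

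A \emph{cycle} runs from the end of one ask to the end of the next, and has the number of the latter. In each cycle we also toss one fair coin, which decides whether to flip the label of one entry. The scales take turns, and each goes through its entries cyclically. Thus any $SN$ consecutive cycles toss exactly one coin for each entry of a scale of size $N$.

Fix a data structure that makes at most $t$ probes per update, where we may assume $t\le\log n$. We let it store the labels, so that flips and asks can be issued without knowing them. A cycle then makes at most $u=O(st)$ probes, and $uSw=o(\beta)$.

\paragraph{The cost of one scale.}
Fix a scale with parameters $G,j,N$. Call a large integer $r$ \emph{good} if the asks number $r$ at this position are complete and $r\bmod B<B/2$. Good integers have density at least $1/4$.

Let $\tau=(r-1)G$. The \emph{batch} consists of the cycles in $[\tau,\tau+2G)$, and the \emph{epoch} of those in $[\tau-SN,\tau-4SN/\beta)$. Let $W$ be the set of cells whose last probe before the batch is in the epoch.

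\begin{lemma}\label{lem:scale}
For good $r$, the batch probes at least $G/(40\log\beta)$ cells of $W$ in expectation.
\end{lemma}
\begin{proof}
Let $Z\in\{0,1\}^N$ be the coins for this scale in the $SN$ cycles before $\tau$. Let $Y$ be the choices of the $G$ base copies from their asks number $r$ on. Fix all other randomness.

By Claim~\ref{clm:base}(c), the memory at time $\tau$ depends only on $Z$, and the memory at the start of the epoch is fixed. The operations of the batch depend only on $Y$. They include one complete ask for each of the $G$ copies. The answer to such an ask is one bit of $Z$, selected by $Y$, plus a function of $Y$. The selected entries are independent across copies. Each takes any given value with probability at most $2\beta^{-j}$, because at least $B/2$ leaves remain in the round.

A \emph{description} is a list of at most $N/(500w)$ addresses with contents. There are at most $2^{N/100}$ descriptions. Given a description $D$, overwrite the memory from the start of the epoch with $D$ and simulate the batch, stopping after $2Gu$ probes. Let $\alpha_D(Z)$ be the probability over $Y$ that all $G$ of these answers are correct.

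We first show that $\alpha_D(Z)$ is usually small for all $D$. Fix $D$ and draw $m=\beta^j/4$ independent values of $Y$. If all $m$ simulations are correct, every selected bit of $Z$ has a prescribed value. Each of the $mG=N/4$ selections is new with conditional probability at least $1/2$. Therefore
\[
\mathbb E_Z[\alpha_D(Z)^m]\le\mathbb E\bigl[2^{-\#\text{distinct selected entries}}\bigr]\le(3/4)^{N/4}.
\]
By Markov's inequality, $\Pr_Z[\alpha_D(Z)\ge(4/5)^G]\le(15/16)^{N/4}\le2^{-N/50}$. So for at least half of the values of $Z$, every description has $\alpha_D(Z)<(4/5)^G$.

Fix such a $Z$, and let $e=G/(10\log\beta)$. Suppose that the batch probes at most $e$ cells of $W$ with probability at least $1/2$ over $Y$. Form a description from two sets of cells, with their contents at time $\tau$:
\begin{itemize}
\item the cells probed between the epoch and the batch, of which there are at most $4uSN/\beta=o(N/w)$;
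\item a uniform sample of $\sigma=\lfloor N/(1000w)\rfloor$ cells of $W$, or all of $W$ if it is smaller.
\end{itemize}
The simulation is faithful whenever the sample contains all cells of $W$ that the batch probes. We have $|W|\le uSN$ and $e\le\sigma/2$. So the sample contains any given $e$ cells of $W$ with probability at least $(\sigma/(2uSN))^e\ge\beta^{-e}$. Hence some description has
\[
\alpha_D(Z)\ge\tfrac12\,2^{-G/10}\ge(4/5)^G,
\]
as $G\ge B\ge5$. This is a contradiction. Thus the batch probes more than $e$ cells of $W$ with probability at least $1/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
The \emph{age} of a probe is the number of cycles since the previous probe of the same cell. The first probe of a batch to a cell of $W$ has age in $(4SN/\beta,2SN)$. These intervals are disjoint for distinct scales. Within a scale, each cycle belongs to at most two batches.

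Summing Lemma~\ref{lem:scale} over all scales and all good $r$ in a long run gives $\Omega(S/\log\beta)$ probes per cycle on average. Hence $st=\Omega(s^d/\log\beta)$, and
\[
t=\Omega\bigl(s^{d-1}/\log\beta\bigr)=\Omega\bigl((\log n)^{1-1/d}/(\log\log n)^2\bigr).\qedhere
\]
\end{proof}

\section{Dynamic Membership to Toll Languages}\label{sec:upper}

We now prove the first half of Theorem~\ref{thm:main}, so let $d\ge4$. We reject inputs that are not toll trees, and view the others as terms over the automaton of Section~\ref{sec:toll}. We keep a list of the $\#$-leaves, and all other structures treat $\#$ as $0$.

We proceed in three stages. First, packed buffers let us evaluate any path in time proportional to the number of levels it spans. Second, we handle paths that use only the lowest tier. Third, we handle each further tier by using the payments to predict where a valid path can go.

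\paragraph{Slabs and links.}
Apply Corollary~\ref{cor:hier}, and repeat the last level so that its number is $\theta^d$, with $\theta=\Theta((\log n)^{1/d})$. For $1\le c\le d$, a \emph{$c$-slab} is a piece whose level is a positive multiple of $\theta^c$. Its \emph{cells} are the pieces $\theta^c$ levels lower that it contains. Each node lies in $\theta^{d-c}$ $c$-slabs, and there are $O(n)$ cells in total. Ancestors and preorder among cells refer to the term obtained by contracting them.

Let $C'\subseteq C$ be pieces. The \emph{route} of $C'$ in $C$ is the path from the top of $C$ to the top of $C'$, without its last node. The route of a cell is the concatenation of the spines of its proper ancestors. A cell of a $c$-slab is \emph{tolled} if its spine contains a tier-$c$ toll.

A \emph{link} from $C$ to $C'$ is a map $\varphi$ on summaries with the following property. For every relabeling of $C'$ with exactly one $\#$-leaf, the summary of $C$ is $\varphi$ of the summary of $C'$. Links compose, and they remain links until a label in $C\setminus C'$ changes. We call $C'$ \emph{dead} in $C$ if all these summaries of $C$ are constantly $\bot$. In that case a constant map is a link.

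Our goal is to obtain a link from the whole tree to the $\#$-leaf.

\paragraph{Summaries as linear tests.}
The next lemma is the source of all our constant-time updates.

\begin{lemma}\label{lem:linear}
Let $C$ be a piece partitioned into $m$ pieces, called cells. In time $O(m)$ we can define $O(1)$ vectors over $\mathbb F_2$, of length $O(m)$, such that the summary of $C$ is determined by which of them are zero. Each vector is a constant plus one contribution per cell. A contribution has $O(1)$ nonzero entries and depends only on the cell and its summary.
\end{lemma}
\begin{proof}
Assume $m\ge2$, and treat each state at the hole of $C$ separately.

Suppose that this state is plain, or that there is no hole. The parity $\pi$ is a sum over the cells. For the bit $o_c$, let $R$ be the $c$-region of the top of $C$, which is empty if this node has tier greater than $c$. Consider a cell $P$ whose top is in $R$. Call a hole of $P$ \emph{metered} if its lower end is in the meter of a tier-$c$ toll of $R\cap P$. There is at most one such hole.

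Whether $P$ contains an open tier-$c$ toll of $R$ depends only on its summary and on the parity $p$ below its metered hole. If it has no metered hole, use one entry for this bit. Otherwise, at most one value of $p$ avoids an open toll. Use one entry saying that there is no such value, and one entry equal to $p$ plus this value (or to $p$ if there is none). By Fact~\ref{fact:meters}, the subtrees below metered holes are disjoint, so each cell contributes to at most one sum $p$. Add a constant entry for the bit $o_c$ at the hole of $C$, if its lower end is in $R$. The vector is zero exactly when $o_c=0$.

Now suppose that the hole has a query state, so that the path is the spine of $C$. A cell on the spine with one hole either yields $\bot$ or adds a bit, according to its summary. A binary cell on the spine adds a bit, and requires given values for some components of the plain state of its other child. The subtrees of these children are disjoint, and the first case applies to each. Concatenating their vectors with one entry per spine cell tests validity. One further entry gives the sum of the bits.
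\end{proof}

By storing these vectors and their numbers of nonzero entries, we can maintain the summary of a piece in time $O(1)$ per change of a cell. We do so for all $1$-slabs, bottom-up, in time $O(\theta^{d-1})$ per update. The summaries of all cells of all slabs are then available.

\paragraph{Computing arbitrary links.}
We cannot afford to maintain the summaries at the other levels. Instead we buffer the changes to their vectors.

\begin{lemma}\label{lem:packed}
Let $U$ be a set of binary strings of length $\ell=O(\theta)$. After $O(\ell|U|)$ preprocessing, we can maintain an initially empty set $X\subseteq U$ under two operations:
\begin{itemize}
\item toggle a packed list of $O(\theta)$ strings, in time $O(1)$;
\item after $O(\theta)$ setup, explore the trie of $U$ from its root in time $O(1)$ per step, learning at each node whether $X$ has a string with that prefix.
\end{itemize}
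\end{lemma}
\begin{proof}
Let $b=\theta^2$. A list of $O(b\ell)$ strings has $O(\theta^4)=O(\log n)$ bits; this is where we use $d\ge4$. We can therefore filter such lists and take symmetric differences in time $O(1)$, by tabulation on constantly many fragments.

Toggled strings enter an input buffer. When it holds at least $b$ strings, we \emph{push} $b$ of them to the root of the trie. Each internal node has a buffer with fewer than $2b$ strings. If a push brings it to $2b$ or more, then $b$ of its strings belong to the same child, and we push them there. A cascade of pushes thus follows a single path.

Let $X_v$ be the set of strings pushed to $v$ an odd number of times. A node $v$ of depth $i$ stores $X_v$ if $|X_v|\le2b(i+1)$, and is declared \emph{large} otherwise. For internal $v$, the set $X_v$ is the symmetric difference of its buffer and of the sets of its children. If a child is large, then so is $v$. Otherwise we can compute $X_v$ in time $O(1)$. So a cascade, followed by a bottom-up repair of its path, takes time $O(\theta)$. We spread this work over the $\Omega(\theta)$ operations that precede the next cascade.

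To explore the trie, first finish the current cascade. At a node $v$, we carry the list of strings with prefix $v$ that are in the input buffer or in the buffers of proper ancestors. There are fewer than $2b(i+1)$ of them. The part of $X$ below $v$ is the symmetric difference of this list and $X_v$. It is nonempty if $v$ is large, and can be computed otherwise.
\end{proof}

\begin{lemma}\label{lem:direct}
With linear preprocessing and time $O(\theta^{d-1})$ per update, the following holds. For pieces $C'\subset C$ whose levels are multiples of $\theta$ and differ by $\Delta$, we can compute a link in time $O(\Delta)$.
\end{lemma}
\begin{proof}
By composition, it suffices to treat a $1$-slab $C$ and a cell $C'$. Descend from $C$ to $C'$ through the levels. At each level, the summaries of the at most $35$ sibling pieces give a link. So we need each of these summaries in time $O(1)$.

In the $1$-slabs of level $\theta$, we maintain all summaries explicitly. This costs $O(\theta)$, and only one such slab is affected by an update.

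In any other $1$-slab, apply Lemma~\ref{lem:linear} to each intermediate piece $D$, partitioned into cells of the slab. Name each vector entry by a string of length $O(\theta)$: the sequence of child numbers leading to $D$, an end marker, the number of the vector, and the number of the entry. Let $X$ be the set of nonzero entries. A change to a cell toggles $O(\theta)$ strings, and we precompute their packed list for each cell and each pair of summaries. By Lemma~\ref{lem:packed}, we can test the vectors of each sibling piece in time $O(1)$ during the descent.

These slabs have $O(n2^{-\theta}+\theta^d)$ cells in total, and we spend $\theta^{O(1)}$ preprocessing time per cell.
\end{proof}

\paragraph{Routes of the lowest tier.}
Call a cell of a $c$-slab \emph{admissible} if all nodes on its route have tier at most $c$.

\begin{lemma}\label{lem:one}
For a $1$-slab $C$, with preprocessing linear in its number of cells and time $O(1)$ per update, we can return a link to any admissible cell in time $O(1)$.
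\end{lemma}
\begin{proof}
We treat each plain state at the hole of $C$ separately; other states give $\bot$. Let $R$ be the $1$-region of the top of $C$. A cell is \emph{inner} if its top is in $R$. An \emph{exit} is a hole of an inner cell that does not lead to an inner cell.

Using Lemma~\ref{lem:linear}, maintain the states at the exits, and at the holes of the cells directly below exits. The subtrees concerned form two disjoint families, so this takes time $O(1)$. If $R$ is empty, only the top cell is admissible, and we just maintain the states at its holes. So assume that $R$ is nonempty.

A spine ending at a non-exit hole stays in $R$ and turns left at all its tolls. Hence the parity below this hole does not affect any toll of an inner cell above it. \emph{Evaluate} an inner cell by using the true states at its exits and the all-zero plain state at its other holes. Call it \emph{loud} if the result has some $o_c=1$. Its \emph{fare} is the result of using instead the query state $0$ at a non-exit hole, and is $\bot$ if there is no such hole. (Only a free binary node can have two, and its fare is $0$.)

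For an untolled cell with a non-exit hole, the fare is $\bot$ if the cell is loud and $0$ otherwise. A tolled cell whose fare is not $\bot$ is loud, since the tolls on its spine are open.

Let $C'$ be admissible. Let $P=C'$ if $C'$ is inner, and let $P$ be its parent otherwise. Given a summary of $C'$ with one $\#$-leaf, we can evaluate $P$ from the maintained states. A loud cell that is not an ancestor of $P$ witnesses an open toll that makes the path invalid. If there is no such cell, the all-zero states were harmless. The state at the top of $C$ is then the value of $P$ plus the fares of its proper ancestors, with $\bot$ absorbing.

So the result is $\bot$ unless the loud cells other than $P$ are exactly the tolled proper ancestors of $P$, and none of them has fare $\bot$. We maintain the number of loud cells with fare $\bot$, the set $X$ of the other loud cells, and the sum of the fares in $X$. An update affects one inner cell. At query time we temporarily discard $P$.

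It remains to test whether $X$ is a given branch in the forest of tolled cells. Let $\partial X$ be the set of cells $y$ such that $X$ contains an odd number of cells among $y$ and its children in this forest. The map $\partial$ is linear and injective, and sends the set of ancestors of $y$ to $\{y\}$. We can maintain $\partial X$ and its size in time $O(1)$, which gives the test.
\end{proof}

\paragraph{Routes of higher tiers.}
We use two standard structures with linear preprocessing. Van Emde Boas trees~\cite{vEB} support insertion, deletion, predecessor and successor in time $O(\log\log n)$. Level ancestors in a static forest can be found in time $O(1)$~\cite{BF}.

\begin{lemma}\label{lem:higher}
Let $2\le c\le d$. With linear total preprocessing, and time $O(\theta^{c-1}\log\log n)$ per update in each affected $c$-slab, we can return a link from a $c$-slab to any admissible cell in time $O(\theta^{c-1})$.
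\end{lemma}
\begin{proof}
We use induction on $c$, starting from Lemma~\ref{lem:one}, and update lower values of $c$ first. Fix a $c$-slab $C$. A cell $C'$ determines a chain $C=C_0\supseteq C_1\supseteq\dots\supseteq C_\theta=C'$, where $C_{m+1}$ is a cell of the $(c-1)$-slab $C_m$. Call the pairs $(C_m,C_{m+1})$ the \emph{steps} of $C'$.

A step is \emph{easy} if $C_{m+1}$ is admissible in $C_m$, and \emph{hard} otherwise. By induction, links for all easy steps take total time $O(\theta^{c-1})$. By Lemma~\ref{lem:direct}, each hard step takes time $O(\theta^{c-1})$. We must therefore prepare all but $O(1)$ hard steps in advance.

We will use the following observation. Let $A$ be an ancestor of an admissible cell $A'$, with $q$ tolled cells strictly between them. Then:
\begin{equation}\label{eq:steps}
\text{at most $q+1$ hard steps of $A'$ are not steps of $A$.}
\end{equation}
Indeed, after the first step that is not shared, the pieces of the chain have their tops below $A$. The routes of the later steps are disjoint and run through cells between $A$ and $A'$. Each hard one contains the spine of a tolled cell.

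\emph{Lit cells.}
Let $R$ be the $c$-region of the top of $C$, and give the hole of $C$ the all-zero plain state. A cell is \emph{lit} if it contains an open tier-$c$ toll of $R$. By the proof of Lemma~\ref{lem:linear}, an update changes the status of at most two cells, and we can find them in time $O(1)$.

Let $C'$ be admissible and not dead, and let $\Pi$ be the set of its tolled proper ancestors. We claim that $\Pi$ and the set of lit cells differ in at most three cells. By Fact~\ref{fact:meters}, at most one tier-$c$ toll of $R$ has $C'$ in its meter, and at most one has the hole of $C$ below it in its meter. Any other tier-$c$ toll of $R$ in $C\setminus C'$ is unaffected by $C'$ and by the hole. By validity, it is open exactly when it is on the route of $C'$. So the exceptions are $C'$ and the cells of these two tolls.

\emph{Anchors.}
The \emph{rank} of a tolled cell is its number of tolled ancestors. For $0\le i\le\lceil\log\theta\rceil$, let $e_i=2^{i+4}$. Suppose that there are $m>3e_i$ lit cells, and let $\mu$ be the $(e_i+1)$-th from the end in preorder. The \emph{anchor of order $i$} is the tolled ancestor of $\mu$ of rank $m-3e_i$. If there is no such ancestor, or if $m\le3e_i$, there is no anchor. We keep the lit cells in a van Emde Boas tree, with a pointer to each $\mu$. Each pointer moves by $O(1)$ places per update.

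Suppose that the set of lit cells differs from $\Pi$ in at most $e_i$ cells. If $m\le3e_i$, then $|\Pi|\le4e_i$. Otherwise $|\Pi|>2e_i$. At least $e_i+1$ of the last $2e_i+1$ cells of $\Pi$ are lit, and at most $e_i$ lit cells come after its last cell. So $\mu$ lies in preorder between the cell of $\Pi$ of rank $|\Pi|-2e_i$ and the last cell of $\Pi$. It is therefore a descendant of the former. As $|m-|\Pi||\le e_i$, we conclude:
\begin{equation}\label{eq:anchor}
\begin{gathered}
\text{either the anchor is in $\Pi$, with between $2e_i$ and $4e_i$ cells of $\Pi$ below it,}\\
\text{or there is no anchor and $|\Pi|\le4e_i$.}
\end{gathered}
\end{equation}

\emph{Caches.}
Measure time by the number of updates in $C$. A \emph{cache} stores an anchor and links for some of its steps. It is \emph{full} if it has them all, or if it has no anchor. At time $0$ we build a full cache of each order and call it \emph{current}.

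At every time divisible by $2^i$, we start a new cache for the anchor of order $i$. It copies the links of shared steps from the current cache of order $i+1$, if there is one, and computes the links of the easy steps. During each of the next $2^i$ updates, it computes up to $129$ missing hard steps. It then becomes the current cache of order $i$, whether it is full or not.

An update can invalidate only one link of a cache, namely that of the step where the updated node leaves the chain. We recompute this link by Lemma~\ref{lem:direct}. Thus stored links are always correct. There are $O(\log\theta)$ caches, each costing $O(\theta^{c-1})$ per update, which gives the claimed update time. The initial caches take sublinear total time, since there are $O(n2^{-\theta^c}+\theta^d)$ $c$-slabs.

\emph{Queries.}
Given an admissible $C'$ at time $\tau$, we take the links of shared steps from the current cache of order $0$. If at most $65$ hard steps of $C'$ are missing, we compute all remaining steps and compose. Otherwise we return the constant link to $\bot$. We must show that this second case occurs only if $C'$ is dead.

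Suppose that $C'$ is not dead. Consider the current cache of order $0$, the cache of order $1$ from which it was started, and so on. The cache of order $i$ in this sequence was started less than $2^{i+2}$ updates before $\tau$. At that time, the lit cells differed from $\Pi$ in at most $3+2\cdot2^{i+2}\le e_i$ cells. So \eqref{eq:anchor} applies to all these caches.

The last cache of the sequence is full: either it was built at time $0$, or it has $2^i\ge\theta$. Suppose that the cache of order $i+1$ is full and that the cache of order $i$ has an anchor. If the former has an anchor too, then by \eqref{eq:anchor} and $e_{i+1}=2e_i$ it is an ancestor of the latter, with at most $8e_i$ tolled cells between them. If it has none, then $|\Pi|\le8e_i$. In both cases, using \eqref{eq:steps} in the first, at most $8e_i+1\le129\cdot2^i$ hard steps were missing. So the cache of order $i$ is full.

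By induction, the cache of order $0$ is full. By \eqref{eq:steps} and \eqref{eq:anchor}, at most $4e_0+1=65$ hard steps of $C'$ are missing from it.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
An update affects $\theta^{d-c}$ $c$-slabs for each $c$. By Lemmas~\ref{lem:direct}, \ref{lem:one} and~\ref{lem:higher}, it takes time $O(\theta^{d-1}\log\log n)$. We then reject unless there is exactly one $\#$-leaf. The whole tree is a $d$-slab, and this leaf is an admissible cell of it. Lemma~\ref{lem:higher} gives a link in time $O(\theta^{d-1})$, and applying it to the summary of a $\#$-leaf gives the state at the root. As $\theta^{d-1}=O((\log n)^{1-1/d})$, the theorem follows.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

The optimal bound $O(\log n/\log\log n)$ for regular forest languages survives leaf insertions and node deletions. Below this bound, forests behave very differently from words: every exponent $1-1/d$ with $d\ge4$ occurs. Several questions remain open.

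\paragraph{Restricted dichotomies.}
Toll languages count modulo $2$ and encode tiers in the shape of the tree. A dichotomy may therefore still hold for aperiodic languages, a case singled out in~\cite{ABJP}, or in the presence of a neutral letter. Our results do not affect the conditional characterization of constant time given there.

\paragraph{Other exponents.}
Our lower bound also holds for $L_2$ and $L_3$, with exponents $1/2$ and $2/3$. For these languages, our algorithm only gives the exponent $3/4$, by viewing their trees as instances of $L_4$. We do not know the full set of exponents of regular tree languages, or the exact powers of $\log\log n$ in Theorem~\ref{thm:main}.

\paragraph{Other updates.}
Theorem~\ref{thm:struct} does not cover inserting a node above an arbitrary range of siblings. It would be interesting to know whether this can be supported within the same bound.

\begin{thebibliography}{99}
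\bibitem{AHR} S. Alstrup, T. Husfeldt, and T. Rauhe. Marked ancestor problems. In \emph{FOCS}, 1998.
\bibitem{ABJP} A. Amarilli, C. Barloy, L. Jachiet, and C. Paperman. Dynamic membership for regular tree languages. In \emph{MFCS}, 2025. arXiv:2504.17536.
\bibitem{AJP} A. Amarilli, L. Jachiet, and C. Paperman. Dynamic membership for regular languages. In \emph{ICALP}, 2021. arXiv:2102.07728.
\bibitem{Arge} L. Arge. The buffer tree: A technique for designing batched external data structures. \emph{Algorithmica}, 37(1), 2003.
\bibitem{BPV} A. Balmin, Y. Papakonstantinou, and V. Vianu. Incremental validation of XML documents. \emph{ACM Trans. Database Syst.}, 29(4), 2004.
\bibitem{BF} M. A. Bender and M. Farach-Colton. The level ancestor problem simplified. \emph{Theor. Comput. Sci.}, 321(1), 2004.
\bibitem{BW} M. Boja\'nczyk and I. Walukiewicz. Forest algebras. In \emph{Logic and Automata: History and Perspectives}, 2008.
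\bibitem{CP} T. M. Chan and M. P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. In \emph{SODA}, 2010.
\bibitem{Fre} G. N. Frederickson. A data structure for dynamically maintaining rooted trees. \emph{J. Algorithms}, 24(1), 1997.
\bibitem{FS} M. L. Fredman and M. E. Saks. The cell probe complexity of dynamic data structures. In \emph{STOC}, 1989.
\bibitem{KMN} S. Kleest-Mei\ss ner, J. Marasus, and M. Niewerth. MSO queries on trees: Enumerating answers under updates using forest algebras. \emph{Log. Methods Comput. Sci.}, 21(4), 2025. arXiv:2208.04180.
\bibitem{Lar} K. G. Larsen. The cell probe complexity of dynamic range counting. In \emph{STOC}, 2012.
\bibitem{NS} G. Navarro and K. Sadakane. Fully functional static and dynamic succinct trees. \emph{ACM Trans. Algorithms}, 10(3), 2014.
\bibitem{Ove} M. H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.
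\bibitem{PTW} R. Panigrahy, K. Talwar, and U. Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{FOCS}, 2010.
\bibitem{PD} M. P\u{a}tra\c{s}cu and E. D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 35(4), 2006.
\bibitem{vEB} P. van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. \emph{Inf. Process. Lett.}, 6(3), 1977.
\end{thebibliography}

\end{document}
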